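\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\BC{\mathbb{C}}
\def\BN{\mathbb{N}}
\def\BZ{\mathbb{Z}}
\def\CF{\mathcal{F}}
\def\CO{\mathcal{O}}
\def\CS{\mathcal{S}}
\def\CV{\mathcal{V}}
\def\bn{\boldsymbol{n}}
\def\bk{\boldsymbol{k}}
\def\tz{\widetilde{\zeta}}
\def\tQ{\widetilde{Q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Scary Wheels (Without Shrubs)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} and Tsymbaliuk identified the positive halves of the quantum affine
superalgebras of types $B,C,D$ with shuffle algebras cut out by wheel conditions.
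We give a short and self-contained proof of their theorem, for all Dynkin diagrams
and all $q$ which are not roots of unity. Both algebras are finitely generated
modules over color-symmetric Laurent polynomials in each degree, and we compare
them one point at a time using Nakayama's lemma. The only combinatorics needed is
a single path, the one traced out by the vector representation. The proof uses no
shrubs, no duality theorem and no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In the loop realization, the positive half of a quantum affine algebra maps to a
shuffle algebra of symmetric Laurent polynomials (\cite{E,FO}). A \emph{shuffle
realization} asserts that this map is injective, and that its image is given by
explicit vanishing conditions, known as wheel conditions. Negu\c{t} and
Tsymbaliuk \cite[Theorems 1.1--1.3]{NT} obtained shuffle realizations for all
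quantum affine superalgebras of types $B,C,D$. Their proof combines a duality
theorem for arbitrary quivers (\cite{N1}), the classification of certain planar
graphs called shrubs, an extension of this classification to each type, the
evaluation of a list of pairings, and a computer check of the longest relations.
We will prove the same theorem without these ingredients.

\subsection{Quantum affine superalgebras}
\label{sub:diagrams}

Fix $q\in\BC^\times$, not a root of unity. A decorated Dynkin diagram has a set of
\emph{colors} $I=\{1,\dots,N\}$, each of which is even ($|i|=0$) or odd ($|i|=1$),
and its edges and loops carry parameters. Let $L=N-1$ in types $B,C$, and $L=N-2$
in type $D$. Choose $t_1,\dots,t_L\in\{q,q^{-1}\}$ and put $t_{L+1}=q$.

The \emph{body} consists of the colors $1,\dots,L$. For $1<i\le L$, there is an
edge with parameter $t_i$ between $i-1$ and $i$. If $t_i=t_{i+1}$, then $i\le L$
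is even and has a loop with parameter $t_i^{-2}$. Otherwise $i$ is odd and has no
loop. The \emph{head} is one of the following.
\[
\begin{array}{c|l|l}
\text{type}&\text{edges}&\text{colors}>L\\ \hline
B1& L\overset{q}{\text{---}}N& \text{even, loop }q^{-1}\\
B2& L\overset{q}{\text{---}}N& \text{odd, loops }q\text{ and }q^{-2}\\
C& L\overset{q^2}{\text{---}}N& \text{even, loop }q^{-4}\\
D1& L\overset{q}{\text{---}}N-1,\quad L\overset{q}{\text{---}}N& \text{even, loop }q^{-2}\text{ on each}\\
D2& L\overset{q}{\text{---}}N-1,\quad L\overset{q}{\text{---}}N,\quad
    N-1\overset{q^{-2}}{\text{---}}N& \text{odd, no loops}
\end{array}
\]
Type $C$ splits into $C1$ ($L$ even), $C2$ ($L$ and $L-1$ odd) and $C3$ ($L$ odd,
$L-1$ even). Up to replacing $q$ by $q^{-1}$, these are all the diagrams of types
$B,C,D$ in \cite{NT}. Each of them determines a superalgebra $U^+$, with
generators $\{e_{i,d}\}_{i\in I,d\in\BZ}$ and the relations of \cite{BFK,XZ,Y},
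which we list in Subsection \ref{sub:relations}.

\subsection{Shuffle realizations}
\label{sub:wheels}

For $\bn\in\BN^I$, let $\CV_{\bn}$ be the ring of Laurent polynomials in
$\{z_{ia}\}_{i\in I,1\le a\le n_i}$ which are symmetric in the variables of each
color. Let $\tQ$ be the quiver whose \emph{vertices} are the pairs
$(i,p)\in I\times\BC^\times$, with an arrow $(i,p)\to(j,tp)$ for every edge or
loop with parameter $t$ joining $i$ and $j$. Consider the following sequences of
vertices.

\begin{enumerate}[label=(W\arabic*),leftmargin=1.2cm,itemsep=2pt]
\item $(j,1),(i,t),(i,t^{-1})$, if an edge $t$ joins $i,j$ and $i$ has a loop $t^{-2}$.
\item $(j,1),(i,t),(i,1),(i,t^{-1})$, if an edge $t$ joins $i,j$ and $i$ has a loop
$t^{-1}$ (this happens only in types $B1$ and $C1$).
\item $(j,1),(i,t),(k,1),(i,t^{-1})$, if $i$ has no loop and is joined to $j<i$ by
an edge $t$ and to $k>i$ by an edge $t^{-1}$.
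\item $(N,1),(N,q),(N,q^2)$, in type $B2$.
\item $(L,1),(i,q),(j,q^{-1})$, where $\{i,j\}=\{N-1,N\}$, in type $D2$.
\item $(L-1,q),(L,1),(N,q^2),(L,q^4),(L-1,q^3),(L,q^2)$, in type $C2$.
\item $(L-2,q^2)$ followed by the six vertices displayed in (W6), in type $C3$.
\end{enumerate}

\noindent
Sequences which mention a nonexistent color are omitted. A \emph{wheel} is any
sequence obtained from this list by rescaling all coordinates by a common factor,
and in cases (W1)--(W5) also by rotating cyclically.

Let $\CS_{\bn}\subset\CV_{\bn}$ consist of those $F$ which vanish whenever some of
their variables are placed at the vertices of a wheel. For the \emph{scary wheel}
(W7), we also require the vanishing of the derivative of $F$ in the variable placed
at the second vertex. We write $\CV=\bigoplus\CV_{\bn}$ and
$\CS=\bigoplus\CS_{\bn}$, and endow $\CV$ with the shuffle product
\eqref{eq:shuffle}.

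\begin{theorem}[{\cite[Theorems 1.1--1.3]{NT}}]
\label{thm:main}
For every diagram of type $B$, $C$ or $D$, the space $\CS$ is a subalgebra of $\CV$,
and $e_{i,d}\mapsto z_{i1}^d$ defines an algebra isomorphism
\[
\Upsilon\colon U^+\xrightarrow{\ \sim\ }\CS
\]
\end{theorem}

\noindent
Finite type $A$ is included, as the part of type $B$ with $n_N=0$. Our argument
needs the diagram to have a free end, so it does not cover the toroidal extension
\cite[Theorem 1.5]{NT}.

\subsection{Vines}

In degree $\bn$, the kernel and cokernel of $\Upsilon$ are finitely generated
$\CV_{\bn}$-modules. It thus suffices to show that they vanish near each point. Let
$r$ be the smallest color which occurs in $\bn$, let $x$ be a suitably extremal
coordinate of color $r$ of the point, and let $P=\prod_a(z_{ra}-x)$.

Starting from $(r,x)$, there is a path in $\tQ$ which runs along the diagram to the
head and back. We call it the \emph{vine}. Every attempt to leave the vine closes
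up a wheel (Lemma \ref{lem:close}). As a consequence, near the point and modulo
$P$, both $U^+_{\bn}$ and $\CS_{\bn}$ are built from pieces of lower degree, one for
each nonempty initial segment of the vine. By induction, the kernel and cokernel of
$\Upsilon$ are then divisible by $P$, and Nakayama's lemma finishes the proof.

The gain comes from two sources. Rooting the path at the free end, rather than at
the head as in \cite{NT}, prevents it from branching into a shrub. Nakayama's lemma
allows us to peel off a single path, so different paths never need to be compared.

\subsection{Historical analysis}

In the non-super case, shuffle realizations were established by Lyndon words in
\cite{NT0}, and by specialization maps in \cite{HT1,HT2} for types $B,C,D$.
Specialization maps were used for super type $A$ in \cite{T} and for
$D(2,1;\theta)$ in \cite{FH}. In that method one specializes along all the roots
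of a Kostant partition at once, and computes a factor for every pair of roots. The
only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{NT}; the
subsequent paper \cite{N4} takes the theorem as an input.

Several ideas below are borrowed. The idea that wheel conditions cancel poles in
iterated residues goes back to \cite{E}, and is the basis of \cite{N2,NT}. The image
of $\Upsilon$ was studied as an ideal, point by point, in \cite{N1}. Multiplication
by $P$ is a shift homomorphism in the sense of \cite{FT}. The modules of Section
\ref{sec:vines} are modeled on the prefundamental modules of \cite{HJ} and on the
residue construction of \cite{N3}. The vine, and the cancellation in Lemma
\ref{lem:triangular}, are those familiar from the $q$-character of the vector
representation (\cite{FR}). No result of these papers is used in the proof.

\subsection{Outline of the paper}

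Section \ref{sec:algebras} defines the two algebras and their module structures.
Section \ref{sec:vines} introduces vines and proves the key Proposition
\ref{prop:key}. Section \ref{sec:proof} deduces Theorem \ref{thm:main}. In Appendix
\ref{app}, we check by hand that the relations of $U^+$ hold in $\CV$.

\section{Quantum loop and shuffle algebras}
\label{sec:algebras}

\subsection{The shuffle product}

Let $\epsilon_{ij}=(-1)^{|i||j|}$ if $i<j$, let $\epsilon_{ij}=-1$ if $i>j$ are
joined by an edge, and let $\epsilon_{ij}=1$ otherwise. Put
\[
\tz_{ij}(z,w)=\epsilon_{ij}\prod_t(w-tz),\qquad
\zeta_{ij}(z,w)=\frac{\tz_{ij}(z,w)}{(w-z)^{\delta_{ij}}}
\]
where $t$ runs over the parameters of the edges or loops joining $i$ and $j$. We
drop the subscripts when the colors of the variables are clear. The shuffle product
is
\begin{equation}
\label{eq:shuffle}
F*G=\sum F(Z')\,G(Z'')\prod_{z'\in Z',\,z''\in Z''}\zeta(z',z'')
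\end{equation}
summed over all ways to split the variables into a set $Z'$ for $F$ and a set $Z''$
for $G$. The poles at $z'=z''$ cancel by symmetry. We use the same formula for
color-symmetric rational functions.

\begin{remark}
The zeta functions of \cite{NT} are ours times monomials
$\mu_{ij}(z,w)=\mu_{ji}(w,z)$. These are the inverse of the variable of smaller
color for an edge, and $(zw)^{\pm1/2}$ for $i=j$ odd. They cancel from the relations
\eqref{eq:quad} below. Multiplying each function by the product of $\mu$ over all
unordered pairs of its variables identifies our $\CV$ with the big shuffle algebra
of \cite{NT}, preserving the generators and the wheel conditions.
\end{remark}

\subsection{The relations}
\label{sub:relations}

Let $T$ be the free superalgebra on the symbols $e_{i,d}$ of parity $|i|$, graded by
$\BN^I$, and let $e_i(z)=\sum_d e_{i,d}z^{-d}$. For a Laurent polynomial $f$, write
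\[
f\cdot[i_1\dots i_n]=\text{constant term of }
f(z_1,\dots,z_n)\,e_{i_1}(z_1)\cdots e_{i_n}(z_n)
\]
and abbreviate $e_i(f)=f\cdot[i]$ and $e_i=e_{i,0}$. Regard $z_a$ as a variable of
color $i_a$. Then $\CV_{\bn}$ acts on $T_{\bn}$ by multiplying $f$, and $T_{\bn}$ is
a finitely generated $\CV_{\bn}$-module.

The algebra $U^+$ is the quotient of $T$ by the quadratic relations
\begin{equation}
\label{eq:quad}
\tz_{ji}(w,z)\,e_i(z)e_j(w)=(-1)^{\delta_{ij}}\,\tz_{ij}(z,w)\,e_j(w)e_i(z)
\end{equation}
and by the relations $\CV_{\bk}\cdot X=0$, for the following elements $X\in T_{\bk}$.
Here $[u,v]_\chi=uv-(-1)^{|u||v|}\chi vu$. The element $X_n$ is imposed whenever
(W$n$) is defined, and uses the same notation.
\begin{align*}
X_1&=[e_i,[e_i,e_j]_{t^{-1}}]_t\\
X_2&=[e_i,[e_i,[e_i,e_j]_{t^{-1}}]_1]_t\\
X_3&=[e_i,[e_k,[e_i,e_j]_{t^{-1}}]_t]_1\\
X_4&=\big(z_3+(q-q^2)z_2-q^3z_1\big)\cdot[NNN]\\
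X_5&=[[e_L,e_{N-1}]_{q^{-1}},e_N]_q-[[e_L,e_N]_{q^{-1}},e_{N-1}]_q\\
X_6&=[[Y,[Y,e_N]_{q^{-2}}]_1,e_L]_1,\qquad\text{where }Y=[e_{L-1},e_L]_q\\
X_7&=[[[[[[e_{L-2},e_{L-1}]_q,e_L]_q,e_N]_{q^{-2}},e_L]_{q^{-1}},e_{L-1}]_q,e_L]_1
\end{align*}
There is one exception. For $i=N$ in type $B2$, the element $X_1$ is replaced by
\[
X_1'=(q^{-1}z-z')\cdot\Big([NNL]-(-1)^{|L|}(q+q^{-1})[NLN]+[LNN]\Big)
\]
where $z$ and $z'$ are the variables of the left and right letters $N$.

These are the relations of \cite[\S3.2, \S4]{NT}, with the brackets in $X_1'$ and
$X_4$ expanded. They are written there as color-symmetrized series, whose
coefficients are the products of $X$ with the monomial symmetric functions.

A color-symmetric Laurent polynomial is a sum of products of such polynomials in
any given groups of its variables. So the ideal of relations is a
$\CV_{\bn}$-submodule in each degree, and $U^+_{\bn}$ is a finitely generated
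$\CV_{\bn}$-module.

\begin{lemma}
\label{lem:coefficient}
Let $(i_1,p_1),\dots,(i_n,p_n)$ be a wheel and $X$ the corresponding relation. The
coefficient of the word $[i_n\dots i_1]$ in $X$ does not vanish at $(p_n,\dots,p_1)$.
\end{lemma}

\begin{proof}
In $X_1$, $X_2$ and $X_5$ all possible words occur, with coefficients $\pm1$,
$\pm(t+t^{-1})$, $\pm(t+1+t^{-1})$ or $\pm(q+q^{-1})$. The prefactor of $X_1'$ is
nonzero, because $z/z'=q^{\pm2}$ on the wheel. The element $X_3$ expands into eight
distinct words, which include the four rotations of $[ikij]$. On the three rotations
of (W4), the prefactor of $X_4$ equals $(1+q^2)(1-q^3)$, $1-q^3$ and $1-q^3$, up to
rescaling. In $X_6$, the word arises only from the term $(1+q^{-2})e_LYe_NY$, and has
coefficient $q+q^{-1}$. In $X_7$, it is the unique word ending in $L-2$, and its
coefficient is a power of $q$ up to sign.
\end{proof}

\subsection{Wheel conditions}

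The assignment $e_{i,d}\mapsto z_{i1}^d$ defines an algebra homomorphism
$\Upsilon\colon T\to\CV$, which is $\CV_{\bn}$-linear in degree $\bn$:
\begin{equation}
\label{eq:upsilon}
\Upsilon(f\cdot[i_1\dots i_n])=\Sym\Big[f(z_1,\dots,z_n)\prod_{a<b}\zeta(z_a,z_b)\Big]
\end{equation}
Here $\Sym$ sums over the permutations of the variables of each color. Clearly
$\Upsilon$ respects \eqref{eq:quad}. It annihilates the elements $X$ by Appendix
\ref{app}, so it descends to $U^+$.

The vertices of any wheel are distinct. In (W1)--(W6), the arrows of $\tQ$ between
them form precisely an oriented cycle, in the listed order. In (W7), they are the
six arrows between consecutive vertices, together with
\begin{equation}
\label{eq:chords}
(L-1,q)\to(L-1,q^3),\qquad (L-1,q^3)\to(L-2,q^2),\qquad (L,q^2)\to(L-1,q)
\end{equation}
Thus (W7) contains a hexagon, formed by its last six vertices. It also contains two
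wheels (W1), formed by $(L-1,q)$, $(L-1,q^3)$ and either $(L-2,q^2)$ or $(L,q^2)$.

\begin{lemma}[cf.\ {\cite[\S4.3]{NT}}]
\label{lem:wheel}
All first derivatives of any $F\in\CS$ vanish on the scary wheel. Moreover,
$\CS_{\bn}$ is an ideal of $\CV_{\bn}$, and $\Upsilon(U^+)\subset\CS$.
\end{lemma}

\begin{proof}
Any variable other than those at $(L-1,q)$ and $(L-1,q^3)$ lies outside one of the
two triangles, so the corresponding derivative vanishes. The derivative at $(L-1,q)$
vanishes by definition, and so does the derivative along the rescaling of the wheel.
The remaining derivative must therefore vanish too. That $\CS_{\bn}$ is an ideal
follows from the product rule.

Each summand of \eqref{eq:upsilon} orders the variables. On a wheel, its denominator
is nonzero, and it has a vanishing factor for every arrow from an earlier variable to
a later one. Every oriented cycle contains such an arrow. In (W7) there are at least
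two of them, because no arrow lies on both triangles and on the hexagon.
\end{proof}

\section{Vines}
\label{sec:vines}

Fix $r\in I$ and $x\in\BC^\times$. From now on we discard all colors smaller than
$r$, both in $\tQ$ and in the gradings of our algebras.

\subsection{The combinatorics}

\begin{definition}
Suppose $r\le L$. Put $\lambda=t_r^{-2}$, $a_r=x$, $a_i=t_ia_{i-1}$ and $a=a_L$. The
\emph{vine} is the sequence
\[
(r,a_r),\dots,(L,a_L),\quad\text{head vertices},\quad(L,b_L),\dots,(r,b_r)
\]
where $b_{i-1}=t_ib_i$ and
\[
\begin{array}{c|c|c|c|c}
\text{type}&B1&B2&C&D\\ \hline
\text{head vertices}&(N,aq),(N,a)&(N,aq),(N,aq^2)&(N,aq^2)&(N-1,aq),(N,aq)\\
b_L&aq&aq^3&aq^4&aq^2
\end{array}
\]
In type $D$ the two head vertices are called the \emph{fork}, and they may be taken
in either order.

Suppose $r>L$. In type $B2$, the vine is $(N,x),(N,xq)$ and $\lambda=q^{-2}$. In type
$D2$ with $r=N-1$, the vine is $(N-1,x),(N,xq^{-2})$ and $\lambda=q^{-4}$. Otherwise
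the vine is the single vertex $(r,x)$, and $\lambda$ is the parameter of the loop at
$r$ (or $q$, if there is no loop).

The vertex $(r,\lambda x)$ is called \emph{forbidden}, and all others \emph{allowed}.
If the last vertex of the vine is forbidden, we delete it. A \emph{stem} is an
initial segment of the vine, possibly empty. A vertex $v$ \emph{follows} a stem
$\omega$ if $\omega v$ is a stem.
\end{definition}

\noindent
At most one vertex follows a given stem, except just before the fork. The vine may
revisit a vertex of $\tQ$, and there may be arrows between distant parts of it. This
will not matter, since the next lemma only looks at the end of a stem.

\begin{lemma}
\label{lem:close}
Let $\omega=(v_1,\dots,v_k)$ be a stem whose last two vertices are not the fork. Let
$v_k\to c$ be an arrow, where $c$ is allowed and does not follow $\omega$. Then,
possibly after reordering the fork, $(v_s,\dots,v_k,c)$ is a wheel for some $s<k$. At
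most one of $v_s,\dots,v_k$ belongs to the fork.
\end{lemma}

\begin{proof}
Every arrow out of $v_1$ leads to a vertex which follows $(v_1)$ or is forbidden, so
$k\ge2$. If $r>L$, then $c$ completes a wheel (W4) in type $B2$, and $c$ would be
forbidden in type $D2$.

Assume $r\le L$, and let $u=v_{k-1}$ and $v=v_k$. The arrow $v\to c$ does not continue
along the vine. So it comes from a loop, or leads back to the color of $u$ (for a
suitable order of the fork), or joins the two fork colors in type $D2$. When $u$ and
$v$ have distinct colors $j$ and $i$, joined by an edge $t$, we have three general
rules.

\begin{itemize}[leftmargin=0.7cm,itemsep=2pt]
\item If $v\to c$ comes from a loop $t^{-2}$, then $(u,v,c)$ is a wheel (W1).
\item If $c$ has color $j$, and $j$ has a loop $t^{-2}$, then $(u,v,c)$ is a wheel (W1).
\item Let $c$ have color $j$, where $j\le L$ is odd, and exclude $j=L$ in type $C$.
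Then $u\ne v_1$, since otherwise $c=(r,t_{r+1}^2x)$ would be forbidden. Hence
$(v_{k-2},u,v,c)$ is a wheel (W3).
\end{itemize}

\noindent
The cases not covered by these rules are listed below, rescaled so that $a=1$. In the
last two rows, $\{i,j\}=\{N-1,N\}$.
\[
\begin{array}{c|c|c|ll}
\text{type}&v&c&\text{wheel}&\\ \hline
B1&(N,1)&(N,q^{-1})&(L,1),(N,q),v,c&\text{(W2)}\\
B1&(L,q)&(N,q^2)&(N,q),(N,1),v,c&\text{(W2)}\\
B2&(N,q^2)&(N,q^3)\text{ or }(N,1)&(N,q),v,c&\text{(W4)}\\
C1&(L,q^4)&(L,q^2)&(L,1),(N,q^2),v,c&\text{(W2)}\\
C2&(L-1,q^3)&(L,q^2)&v_{k-4},\dots,v_k,c&\text{(W6)}\\
C3&(L-1,q^3)&(L,q^2)&v_{k-5},\dots,v_k,c&\text{(W7)}\\
D2&(i,q)&(j,q^{-1})&(L,1),v,c&\text{(W5)}\\
D2&(L,q^2)&(j,q^3)&(i,q),v,c&\text{(W5)}
\end{array}
\]
In row $C3$ the vertex $v_{k-5}$ exists, because $v$ would be forbidden if $r=L-1$.
\end{proof}

\subsection{Localization}

In each degree $\bn$, consider the elements
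\[
P=\prod_{a=1}^{n_r}(z_{ra}-x),\qquad H=\prod_{a=1}^{n_r}(z_{ra}-\lambda x)
\]
of $\CV_{\bn}$. Multiplication by either of them is an algebra endomorphism of $U^+$
and of $\CV$. Let $U'$, $\CV'$ and $\CS'$ be obtained from $U^+$, $\CV$ and $\CS$ by
inverting $H$ in each degree. Then $U'$ and $\CV'$ are algebras. The former is
generated by the $e_i(f)$ with $f\in\CO_i$, where
\[
\CO_r=\BC[z^{\pm1},(z-\lambda x)^{-1}],\qquad
\CO_i=\BC[z^{\pm1}]\quad\text{for }i\ne r
\]
The relations \eqref{eq:quad} hold in $U'$ when tested against any element of
$\CO_i\otimes\CO_j$.

\subsection{Residues}

Let $\CF_{\bn}$ be the space of fractions $F/D$, where $F\in\CS_{\bn}$ and
$D=\prod_{i,a}D_i(z_{ia})$ for nonzero polynomials $D_i$. Put
$\CF=\bigoplus\CF_{\bn}$. Since wheels can be rescaled, $D$ is nonzero at a generic
wheel. Hence the numerator lies in $\CS$ for \emph{any} way of writing an element of
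$\CF$ over such a denominator.

For $\Phi\in\CF$ and $f\in\CO_i$, single out one variable $z$ of color $i$ and define
\begin{equation}
\label{eq:action}
e_i(f)\Phi=\sum_{(i,p)\text{ allowed}}\ \Res_{z=p}\
\frac{f(z)\,\Phi}{\prod_y\zeta(z,y)}
\end{equation}
Here $y$ runs over the other variables, which are kept generic. If $\Phi$ has no
variable of color $i$, the result is $0$. For $\Phi=F/D$, the right-hand side is a
linear combination of $z$-derivatives of $F$ at the points $p$. These derivatives
satisfy the wheel conditions in the variables $y$, and their coefficients are
color-symmetric with denominators of the permitted form. So $e_i(f)\Phi\in\CF$.

These operators satisfy \eqref{eq:quad}. Indeed, when tested against $\phi(z,w)$,
both sides send $\Phi$ to the sum of the iterated residues in $z$ and $w$ of
\[
\frac{\phi(z,w)\,(z-w)^{\delta_{ij}}\,\Phi}{\prod_y\zeta(z,y)\zeta(w,y)}
\]
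The order of the residues is immaterial, since no pole involves both $z$ and $w$.

\subsection{Following the vine}

Let $M$ be either a left $U'$-module or the space $\CF$. We say that $m\in M$ is
\emph{supported} on a finite set $\Sigma$ of allowed vertices if there are vectors
$\{\partial_vm\}_{v\in\Sigma}$ such that
\[
e_i(f)\,m=\sum_{(i,p)\in\Sigma}f(p)\,\partial_{(i,p)}m
\qquad\text{for all }i\text{ and all }f\in\CO_i
\]
By interpolation, these vectors are unique. They exist if and only if $e_i(f)m=0$
whenever $f$ vanishes at all $p$ with $(i,p)\in\Sigma$. For $\Phi\in\CF$, this means
that the poles of $\Phi$ at allowed vertices are simple and lie in $\Sigma$. In that
case $\partial_v\Phi$ is the summand of \eqref{eq:action} for $v$, with $f=1$. In
particular, the elements of $\CF$ with empty support form $\CS'$.

For a stem $\omega$ with colors $i_1,\dots,i_k$, let $E_\omega=e_{i_k}\cdots e_{i_1}$.

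\begin{proposition}
\label{prop:key}
Let $m\in M$ be supported on $\{(r,x)\}$. For every stem $\omega$, the vector
$m_\omega=E_\omega m$ is supported on the vertices which follow $\omega$. It does not
depend on the order of the fork, if $\omega$ contains both fork vertices.
\end{proposition}

\noindent
The vertices following $\omega$ have distinct colors, so the proposition also gives
$\partial_vm_\omega=m_{\omega v}$ for each of them.

\begin{proof}
We use induction on the length $k$ of $\omega$, the case $k=0$ being the hypothesis.

\smallskip
\noindent\emph{Step 1: the quadratic relations.}
Write $\omega=\omega'v$ with $v=(j,p)$. Test \eqref{eq:quad} against $f(z)\in\CO_i$
and apply it to $m_{\omega'}$. This gives
\begin{equation}
\label{eq:step}
e_i\big(f(z)\tz_{ji}(p,z)\big)\,m_{\omega'v}=(-1)^{\delta_{ij}}
\sum_{v'=(i,p')\text{ follows }\omega'}f(p')\,
e_j\big(\tz_{ij}(p',w)\big)\,m_{\omega'v'}
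\end{equation}
If $i=j$, then $v'=v$. Taking $f=1$ shows that $e_j(\tz_{jj}(p,w))m_\omega$ equals its
own negative, so the right-hand side vanishes for all $f$. If $i\ne j$, the sum is
empty unless $v,v'$ form the fork, and then it vanishes whenever $f(p')=0$. We
conclude that $m_\omega$ is supported on the allowed targets of the arrows out of $v$,
together with the second fork vertex if $v$ is the first.

\smallskip
\noindent\emph{Step 2: the fork.}
Let $v,v'$ be the fork, and let $\omega'$ be the stem before it. We have $p=p'$ and
$\tz_{ij}(p,p)=\tz_{ji}(p,p)\ne0$. Once the proposition is known for $\omega'v$ and
$\omega'v'$, formula \eqref{eq:step} with $f=1$ gives $m_{\omega'vv'}=m_{\omega'v'v}$.
By Step 1, this vector is supported on the targets of the arrows out of $v'$, and also
on those out of $v$. The only common target is $(L,aq^2)$. This proves the
independence of the order, and settles the stems which end with the fork.

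For any other stem $\omega=(v_1,\dots,v_k)$, it remains to show that
$\partial_cm_\omega=0$ for each $c$ as in Lemma \ref{lem:close}. Let
$(v_s,\dots,v_k,c)$ be the wheel given by that lemma, and let
$\omega_0=(v_1,\dots,v_{s-1})$. Note that $v_s$ is the only vertex following
$\omega_0$.

\smallskip
\noindent\emph{Step 3: $M$ is a $U'$-module.}
Let $X\in T_{\bk}$ be the relation attached to the wheel, and let $\phi\in\CV_{\bk}$.
We expand $(\phi X)\,m_{\omega_0}=0$ one letter at a time. The induction hypothesis
applies to every letter but the leftmost, and Step 1 applies to the leftmost. We get
\[
\sum\phi(u_s,\dots,u_k,c')\;X(c',u_k,\dots,u_s)\;
\partial_{c'}m_{\omega_0u_s\dots u_k}=0
\]
The sum is over stems $\omega_0u_s\dots u_k$ and vertices $c'$ whose colors fit the
degree $\bk$. The symbol $X(\cdots)$ denotes the coefficient in $X$ of the indicated
word of colors, evaluated at the indicated coordinates.

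The stem in this sum is always $\omega$, unless $v_k$ is the first fork vertex, in
which case $u_k$ may be the other one. That other vertex follows $\omega$, so it is not
$c$. Hence the multiset $\{v_s,\dots,v_k,c\}$ occurs in exactly one term. The functions
$\phi$ separate multisets, so this term vanishes. Lemma \ref{lem:coefficient} now gives
$\partial_cm_\omega=0$.

\smallskip
\noindent\emph{Step 4: $M=\CF$.}
Denote the vertices of the wheel by $(i_1,p_1),\dots,(i_n,p_n)$. By the induction
hypothesis, $m_{\omega_0}=F/\big(H^\ell\prod_a(z_{i_1a}-p_1)\big)$ for some $F\in\CS$
and $\ell\ge0$. Moreover, $\partial_cm_\omega$ is obtained by taking the residues at
$z_1=p_1,\dots,z_n=p_n$, in this order, of
\[
\frac{m_{\omega_0}}{\prod_{a<b}\zeta(z_a,z_b)\prod_{a,y}\zeta(z_a,y)}
\]
Near $(p_1,\dots,p_n)$, the poles of this function come from $z_1=p_1$ and from the
arrows $(i_a,p_a)\to(i_b,p_b)$ with $a<b$. For the wheels (W1)--(W6), it is therefore
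a regular function times
\[
\frac{F}{(z_1-p_1)\prod_{a=1}^{n-1}\big(z_{a+1}-z_ap_{a+1}/p_a\big)}
\]
The iterated residue is a multiple of the value of $F$ on the wheel, which is $0$.

For (W7), the first arrow in \eqref{eq:chords} adds the factor $z_6-q^2z_2$ to the
denominator. After the first five residues, we are left with a regular function times
\[
\frac{F(p_1,\dots,p_5,z_6,z_7)}{(z_6-p_6)^2\,(z_7-q^{-1}z_6)}
\]
The numerator vanishes at $z_6=p_6$ for all $z_7$, because vertices $1,2,6$ form a
wheel (W1). So the last two residues yield a multiple of $\partial F/\partial z_6$ on
the scary wheel. This is $0$ by Lemma \ref{lem:wheel}.
\end{proof}

\section{The shuffle realization}
\label{sec:proof}

\subsection{Triangularity}

From now on, a stem containing both fork vertices is taken with the color $N-1$ first.
For $F\in\CS'$, the function $F/P\in\CF$ is supported on $\{(r,x)\}$. We define
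\[
\rho_\omega(F)=E_\omega\cdot(F/P)\in\CF
\]

\begin{lemma}
\label{lem:triangular}
For each stem $\omega$ there is a constant $\gamma_\omega\ne0$ with the following
property. If $u\in U'$ and the stem $\omega'$ is not longer than $\omega$, then
\[
\rho_\omega\,\Upsilon(E_{\omega'}\cdot Pu)=
\delta_{\omega\omega'}\,\gamma_\omega\,\Upsilon(u)
\]
\end{lemma}

\begin{proof}
For $G\in\CV'$ we have $e_i(f)(\Phi*G)=(e_i(f)\Phi)*G$. Indeed, the terms of
\eqref{eq:shuffle} in which $z$ is a variable of $G$ have no pole at an allowed vertex.
In the other terms, the factors $\zeta(z,z'')$ cancel against the denominator of
\eqref{eq:action}. The left-hand side of the lemma therefore equals
$\rho_\omega\Upsilon(E_{\omega'})*\Upsilon(u)$. If $\omega'\ne\omega$, this vanishes,
because $\Upsilon(E_{\omega'})$ has too few variables of some color. It remains to show
that the constant $\gamma_\omega=\rho_\omega\Upsilon(E_\omega)$ is nonzero.

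We have $\gamma_\varnothing=1$. Let $\omega=(v_1,\dots,v_k)$ with $v_s=(i_s,p_s)$, and
put $i=i_k$ and $\omega^-=(v_1,\dots,v_{k-1})$. Consider the following functions of one
variable $z$ of color $i$:
\[
\psi_s(z)=\frac1{(z-x)^{\delta_{ir}}}\prod_{b=1}^s
\frac{\zeta_{ii_b}(z,p_b)}{\zeta_{i_bi}(p_b,z)}
\]
Let $\Phi_s=\rho_{(v_1,\dots,v_s)}\Upsilon(E_{\omega^-})$, so that
$\Upsilon(E_\omega)/P=\psi_0*\Phi_0$. By Proposition \ref{prop:key}, $\Phi_{s-1}$ has at
most a simple pole at $v_s$. The variable in which we take the residue at $v_s$ belongs
to either the second or the first factor, whence
\[
\partial_{v_s}(\psi_{s-1}*\Phi_{s-1})=\psi_s*\Phi_s+
\delta_{ii_s}\Big(\Res_{z=p_s}\psi_{s-1}\Big)\Phi_{s-1}
\]
Suppose that $s<k$ and $i_s=i$. Then $v_s$ is not in the fork, so the only allowed pole
of $\Phi_{s-1}$ is at $v_s\ne v_{s+1}$. Hence the last term is annihilated by
$\partial_{v_{s+1}}$. Since $\Phi_{k-1}=\gamma_{\omega^-}$ and $\Phi_k=0$, we obtain
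\[
\gamma_\omega=\gamma_{\omega^-}\cdot\Res_{z=p_k}\psi_{k-1}(z)
\]
It thus suffices to show that $\psi_{k-1}$ has a pole of order exactly $1$ at $p_k$.
This is clear for $k=1$. In general, the $b$-th factor of $\psi_{k-1}$ has a pole at
$p_k$ if there is an arrow $v_b\to v_k$, and a zero if there is an arrow $v_k\to v_b$.

Let $k>1$, and suppose first that $v_k$ lies on the way to the head, or in the head, or
equals $(L,b_L)$ in type $C$. Then $v_k\ne v_1$. The only arrow between $v_k$ and an
earlier vertex is the one arriving from its predecessor (from $(L,a)$, for a fork
vertex). So the pole is simple.

Otherwise $v_k=(i,b_i)$, and $v_{k-1}$ contributes a simple pole. The only other
nonconstant factors come from $(i-1,a_{i-1})$, from $(i,a_i)$, and from the vertex right
after $(i,a_i)$. Up to a constant, their product is
\[
\frac{z-t_i^{-2}a_i}{z-a_i}\cdot
\left(\frac{z-t_i^2a_i}{z-t_i^{-2}a_i}\right)^{1-|i|}\cdot
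\frac{z-a_i}{z-t_{i+1}^2a_i}=1
\]
because $t_{i+1}=t_i$ for even $i$ and $t_{i+1}=t_i^{-1}$ for odd $i$. If $i=r$, the
first factor is replaced by $1/(z-x)$, and the product becomes $1/(z-\lambda x)$. This
is regular and nonzero at $p_k$, since $v_k$ is allowed.
\end{proof}

\subsection{Proving Theorem \ref{thm:main}}

We show by induction on $\sum_in_i$ that $\Upsilon\colon U^+_{\bn}\to\CS_{\bn}$ is
bijective. This is trivial for $\bn=0$. Let $\bn\ne0$, and let $K$ and $C$ be the kernel
and cokernel. They are finitely generated modules over the Noetherian ring $\CV_{\bn}$,
so it suffices to show that they vanish at each maximal ideal $\mathfrak m$.

Such an ideal is a point, i.e.\ a multiset of $n_i$ coordinates of each color $i$. Let
$r$ be the smallest color with $n_r>0$. Since $\lambda$ is not a root of unity, there is
a coordinate $x$ of color $r$ such that $\lambda x$ is not a coordinate of color $r$.
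Then
\[
P\in\mathfrak m\qquad\text{and}\qquad H\notin\mathfrak m
\]
Write $K'=K[H^{-1}]$ and $C'=C[H^{-1}]$. By Nakayama's lemma, it is enough to prove that
$K'=PK'$ and $C'=PC'$. By induction, $\Upsilon\colon U'\to\CS'$ is bijective in all
smaller degrees.

\medskip
\noindent\emph{The kernel.}
Let $M$ be the quotient of $U'$ by the left ideal generated by all $Pu$, for $u$
homogeneous of nonzero degree. The class of $1$ is supported on $\{(r,x)\}$. By
Proposition \ref{prop:key}, the classes of the $E_\omega$ span a submodule, hence all of
$M$. Since multiplication by $P$ is an algebra endomorphism, induction on the degree
shows that every $u\in U'_{\bn}$ can be written as
\[
u=\sum_\omega E_\omega\cdot Pu_\omega\qquad
\text{with }u_\omega\in U'\text{ of degree }\bn-\deg E_\omega
\]
Suppose that $\Upsilon(u)=0$, and that $u_\omega\ne0$ for some nonempty $\omega$. Take
such an $\omega$ of maximal length. Lemma \ref{lem:triangular} gives
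$\gamma_\omega\Upsilon(u_\omega)=0$, contradicting the induction hypothesis. Hence
$u=Pu_\varnothing$, and $\Upsilon(u_\varnothing)=0$ because $\CV'_{\bn}$ is a domain.
Thus $K'=PK'$.

\medskip
\noindent\emph{The cokernel.}
Let $F\in\CS'_{\bn}$, and suppose that $\rho_\omega(F)\ne0$ for some nonempty $\omega$.
Take such an $\omega$ of maximal length. By Proposition \ref{prop:key}, $\rho_\omega(F)$
has empty support, so it lies in $\CS'$. By the induction hypothesis, it equals
$\gamma_\omega\Upsilon(u)$ for some $u\in U'$.

Replace $F$ by $F-\Upsilon(E_\omega\cdot Pu)\in\CS'_{\bn}$. By Lemma
\ref{lem:triangular}, this makes $\rho_\omega(F)$ vanish, and does not change
$\rho_{\omega'}(F)$ for any other stem $\omega'$ at least as long as $\omega$. After
finitely many such steps, $\rho_\omega(F)=0$ for all nonempty $\omega$. Then $F/P$ has
empty support, so $F\in P\CS'_{\bn}$. Thus $C'=PC'$, and the theorem is proved. \qed

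\appendix

\section{The relations hold in the shuffle algebra}
\label{app}

We check that $\Upsilon(X)=0$ for each $X$ in Subsection \ref{sub:relations}. We write
$e_i$ also for its image $1\in\CV$, and $F\doteq G$ means that $F$ is a scalar multiple
of $G$. Unless $F$ and $G$ both involve the color $N$ in type $B2$, formula
\eqref{eq:shuffle} gives
\begin{equation}
\label{eq:bracket}
[F,G]_\chi=\epsilon\sum\frac{F(Z')\,G(Z'')}{\prod_{\text{same color}}(z''-z')}
\Big[\prod(z''-tz')-\chi\prod(tz''-z')\Big]
\end{equation}
Here $\epsilon$ is the product of the signs $\epsilon_{ij}$ over all pairs
$(z',z'')\in Z'\times Z''$. The products in square brackets are over the pairs whose
colors are joined by an edge or loop, with parameter $t$. In particular, if $F$ and $G$
have no common color and there is only one such pair, then
\begin{equation}
\label{eq:simple}
[F,G]_{t^{-1}}=\epsilon\,(t^{-1}-t)\,z'FG
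\end{equation}
We will also use the identity, checked by expanding,
\begin{multline}
\label{eq:theta}
(u-ta)(u-tb)(u-t^{-2}c)-(tu-a)(tu-b)(t^{-2}u-c)\\
=(t^{-1}-t)\,u\,\Theta(a,b;c,u)
\end{multline}
where $\Theta(a,b;c,u)=(a+b)(c+u)-(t+t^{-1})(ab+cu)$ is symmetric in $c$ and $u$.

\subsection{$X_1$, $X_1'$ and $X_2$}

The first and last of these are the classical Drinfeld--Serre relations. Let $i$ be even
with loop $\tau$, and let $w$ be the variable of color $j$. Regard $w^{n-1}$ as a function
of $w$ and $n-1$ variables of color $i$. By \eqref{eq:bracket}, $[e_i,w^{n-1}]_\chi$ is
$\pm w^{n-1}$ times a linear form which is symmetric in $z_1,\dots,z_n$. Letting
$|z_1|\gg\dots\gg|z_n|$ shows that this form is
\[
(1-\chi t)(1+\tau+\dots+\tau^{n-1})\,w+(\chi-t\tau^{n-1})(z_1+\dots+z_n)
\]
So applying $[e_i,-]_\chi$ to $e_j$ for $\chi=t,t\tau,\dots,t\tau^{n-1}$ in turn gives a
multiple of $(1-t^2\tau^{n-1})w^n$. This vanishes for $(\tau,n)=(t^{-2},2)$ and
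$(t^{-1},3)$. The operators $[e_i,-]_\chi$ commute with each other, so
$\Upsilon(X_1)=\Upsilon(X_2)=0$. In type $B2$ we have
\[
(q^{-1}z-z')\,\zeta_{NN}(z,z')=q^{-1}(z-qz')(z'-qz)\cdot\frac{z'-q^{-2}z}{z'-z}
\]
Thus $\Upsilon(X_1')$ is a symmetric polynomial times the expression $\Upsilon(X_1)$ for
$t=q$, and it also vanishes.

\subsection{$X_3$}

Let $w,z,y$ have colors $j,i,k$. By \eqref{eq:simple}, the inner two brackets give a
multiple of $yz$. For the outer one, the square bracket in \eqref{eq:bracket} is
$(t-t^{-1})(w-y)z_1$. So $\Upsilon(X_3)\doteq y(w-y)\Sym\frac{z_1z_2}{z_2-z_1}=0$.

\subsection{$X_4$}

The function $\Upsilon(X_4)$ is a homogeneous symmetric polynomial of degree $4$. We have
$\zeta_{NN}(0,w)=w$ and $\zeta_{NN}(z,0)=-q^{-1}z$. So setting one variable to $0$ gives
$zw\Sym[\zeta_{NN}(z,w)\Lambda]$, where
\[
\Lambda=\big(w+(q-q^2)z\big)-q^{-1}\big(w-q^3z\big)+q^{-2}\big((q-q^2)w-q^3z\big)=0
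\]
Hence $\Upsilon(X_4)\doteq z_1z_2z_3(z_1+z_2+z_3)$. Each summand of \eqref{eq:upsilon}
vanishes at $(1,q,q^2)$, as in the proof of Lemma \ref{lem:wheel}. Since $1+q+q^2\ne0$, the
scalar is $0$.

\subsection{$X_5$}

Let $w,y,z$ have colors $L,N-1,N$. By \eqref{eq:simple} and \eqref{eq:theta} with $t=q$ and
$b=0$, the first term of $X_5$ maps to
\[
\epsilon_{L,N-1}\,\epsilon_{LN}\,\epsilon_{N-1,N}\,(q^{-1}-q)^2\,w\,\Theta(w,0;y,z)
\]
The second term has the same image, since $\epsilon_{N,N-1}=\epsilon_{N-1,N}=-1$.

\subsection{$X_6$ and $X_7$}

Let $t=q^{-1}$, and let $v,z,w,y$ have colors $L-2,L-1,L,N$. Both relations have the form
$[F,e_L]_1$, where $F$ involves $z_1,z_2,w_1,w_2,y$ and possibly $v$. We claim that
$F=g\,w_1w_2$ with $g$ independent of $w_1,w_2$. This suffices, because \eqref{eq:bracket}
and \eqref{eq:theta} then give
\[
[F,e_L]_1\doteq g\,w_1w_2w_3\sum_{a=1}^3
\frac{\Theta(z_1,z_2;y,w_a)}{\prod_{b\ne a}(w_a-w_b)}=0
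\]
as $\Theta$ has degree $1$ in $w_a$.

For $X_6$, formula \eqref{eq:simple} gives $Y\doteq z$ and $[Y,e_N]_{q^{-2}}\doteq zw$. For
their commutator $F$, the square bracket in \eqref{eq:bracket} is
\[
B=(w_2-tz_1)(z_2-tw_1)(y-t^{-2}w_1)-(tw_2-z_1)(tz_2-w_1)(t^{-2}y-w_1)
\]
Its divided difference $(B-B|_{z_1\leftrightarrow z_2})/(z_2-z_1)$ equals
$(t^2-t^{-2})w_1(w_2-y)$. Hence
\[
F\doteq z_1z_2\Sym\frac{w_1w_2(w_2-y)}{w_2-w_1}=z_1z_2w_1w_2
\]

For $X_7$, the first three brackets give a multiple of $vzw$ by \eqref{eq:simple}. By
\eqref{eq:theta} with $b=0$, the fourth gives a multiple of
\[
vz\Sym\frac{w_1\,\Theta(z,0;y,w_2)}{w_2-w_1}=-vz^2y
\]
The fifth gives $F\doteq vy\Sym\frac{z_1^2B'}{z_2-z_1}$, where
\begin{multline*}
B'=(z_2-tv)(z_2-tw_1)(z_2-tw_2)(z_2-t^{-2}z_1)\\
-t^{-1}(tz_2-v)(tz_2-w_1)(tz_2-w_2)(t^{-2}z_2-z_1)
\end{multline*}
By \eqref{eq:theta}, we have
$z_1^2B'|_{w_1=0}=(t^{-1}-t)z_1^2z_2^2\,\Theta(v,w_2;z_1,z_2)$. This is symmetric in
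$z_1,z_2$, so $F$ vanishes at $w_1=0$. As $F$ is symmetric in $w_1,w_2$ and of degree at
most $1$ in each, the claim follows.

\end{document}
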